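\documentclass[12pt]{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[T1]{fontenc}
\newtheorem{ex}{Example}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newenvironment{preuve}[1]
{\par\noindent{\textit{Proof #1:}}}{\hfill$\square$\par\medskip}

\newcommand{\cA}{{\cal A}}
\newcommand{\cP}{{\cal P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\un}{\mathbf{1}}

\begin{document}

\title{White noise representations and strong mixing properties of positively dependent random fields}
\author{Claude}
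\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\eta=(\eta(t))_{t\in T}$ be a random field on a countable set $T$, with covariance function $c$. Our main result states that if $\eta$ is totally positive (the FKG lattice condition) and $\sum_s c(s,t)<\infty$ for all $t$, then $\eta$ is a nondecreasing function of independent Brownian motions attached to the sites, and this function commutes with every symmetry of $\eta$. In particular, on any countable group, amenable or not, a stationary totally positive field with summable covariances is a factor of i.i.d. Summability of $c^p$ is not enough, for any $p>1$.

We then consider the larger class of limits of nondecreasing functions of independent variables, which contains all max-infinitely divisible fields. For integer-valued fields in this class, the absolute regularity coefficient satisfies $\beta(S_1,S_2)\leq 2\sum_{S_1\times S_2}c(s_1,s_2)$. Association alone gives no such bound: for every $b$, we construct a stationary associated binary sequence with $c(0,n)\leq n^{-b}$ which is not absolutely regular.
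\end{abstract}

\section{Introduction}
Many random fields of extreme value theory and of statistical mechanics are positively dependent. This is the case for max-infinitely divisible (max-i.d.) fields, for positive shot noise and for the pure phases of ferromagnets. Their joint distributions are rarely tractable, whereas their two-point functions can often be computed or estimated. A basic problem is therefore to decide what the two-point function says about the field as a whole.

Much is known in the max-i.d. case. Kabluchko and Schlather \cite{KS10} showed that ergodicity and mixing can be read from the bivariate distributions. Dombry and Eyi-Minko \cite{DEM12} made this quantitative. For a simple max-stable field with pair extremal coefficient $\theta$, they proved
\begin{equation}\label{eq:DEM}
\beta(S_1,S_2)\leq 4\sum_{s_1\in S_1}\sum_{s_2\in S_2}[2-\theta(s_1,s_2)].
\end{equation}
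Their argument uses the Poisson point process that generates the field: two regions interact only through the points which contribute to both. When these points have finite extent, a stationary field is moreover a factor of i.i.d., that is, a shift-equivariant function of independent variables attached to the sites (see \cite{FGS} for the binary case). In these results the independent noise is part of the model. We ask whether positive dependence and summable covariances suffice to \emph{produce} such a noise, and a bound such as \eqref{eq:DEM}.

Outside the Poisson setting, the closest results are the following:
\begin{itemize}
\item For associated fields on $\bbZ^d$, summable covariances imply the central limit theorem (Newman \cite{N80}). For integer-valued fields, sums of covariances also bound the weaker coefficient $\alpha(S_1,S_2)$, see \cite{BS07}.
\item The largest and the smallest Gibbs states of monotone spin systems are factors of i.i.d. This goes back to Ornstein and Weiss, see Adams \cite{A92}, H\"aggstr\"om, Jonasson and Lyons \cite{HJL02} and Harel and Spinka \cite{HS22}. The proofs start from an extreme configuration and do not reach the other states. Austin \cite{A26} recently related the Bernoulli property of unique equilibrium measures to the differentiability of the pressure.
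\item On non-amenable groups, the factor problem is difficult even for specific models, see Lyons \cite{L17}. Nam, Sly and Zhang \cite{NSZ22} treated the free Ising state on regular trees of large degree, in a range of temperatures that goes beyond summability. On the side of negative dependence, stationary strongly Rayleigh processes are factors of i.i.d. on every countable group \cite{O26}.
\end{itemize}

The answer to our question depends on the kind of positive dependence. For \emph{totally positive} fields, summability yields a monotone and equivariant representation by independent noise, on every group (Theorem~\ref{theo1}). No Gibbs structure is needed, and nothing is assumed about other boundary conditions or external fields. To our knowledge, this is the first criterion of this generality in terms of the covariance alone. For \emph{monotone} fields, which include both the totally positive and the max-i.d. ones, we obtain a covariance version of \eqref{eq:DEM} (Theorem~\ref{theo2}). It implies the factor property on $\bbZ^d$, although this property can fail on other groups. For fields that are merely \emph{associated}, no polynomial decay of the covariance implies absolute regularity (Theorem~\ref{theo3}).

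The noise in Theorem~\ref{theo1} is the innovation process of the field observed through Gaussian noise. This is Eldan's stochastic localization \cite{E13,EAM22}, which was introduced in the factor problem by Nam, Sly and Zhang \cite{NSZ22}. The difficulty is to recover the field from the innovation, because the drift of the corresponding equation need not be Lipschitz uniformly in the volume. The new ingredient is Lemma~\ref{lem:sens}: the solution is nondecreasing in the driving path, and its mean sensitivity to the path at a given site is exactly a covariance of the original field. We combine it with the rotation argument of Maurey and Pisier \cite{P86} and with a compactness argument in the spirit of \cite{MBP10}.

The results are stated in Section 2 and proved in Section 3. The known facts that we use are collected in the Appendix.

\section{Framework and results}

Let $T$ be a countable set and $\eta=(\eta(t))_{t\in T}$ a square integrable real random field. We write $\eta_S$ for its restriction to $S\subset T$, $\cP_S$ for the law of $\eta_S$, and
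\[
c(s,t)=\Cov[\eta(s),\eta(t)].
\]
Vectors and functions are ordered pointwise. We use three notions of positive dependence.

\begin{df}
A random vector $X$ in $\bbR^n$ is called
\begin{itemize}
\item associated if $\Cov[f(X),g(X)]\geq 0$ for all bounded nondecreasing Borel functions $f,g$;
\item monotone if it is a limit in distribution of vectors of the form $f(\xi_1,\ldots,\xi_k)$, with $\xi_1,\ldots,\xi_k$ independent real variables and $f:\bbR^k\to\bbR^n$ nondecreasing and Borel;
\item totally positive if, for all nondecreasing maps $q_i:\bbR\to\bbR$ with finite range, the mass function $p$ of $(q_1(X_1),\ldots,q_n(X_n))$ satisfies
\begin{equation}\label{eq:FKG}
p(x\vee y)\,p(x\wedge y)\geq p(x)\,p(y).
\end{equation}
\end{itemize}
A random field has one of these properties if all its finite dimensional marginals have it.
\end{df}

Total positivity is also known as $\mathrm{MTP}_2$ or affiliation. For discrete fields it is the FKG lattice condition. Totally positive fields and max-i.d. fields are monotone, and monotone fields are associated (see Appendix~\ref{sec:pos}). In all cases $c\geq 0$. We say that $\eta$ has \emph{finite susceptibility} if
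\begin{equation}\label{eq:susc}
\sum_{s\in T}c(s,t)<\infty\quad\mbox{for all } t\in T.
\end{equation}

The following theorem is the main result of the paper.

\begin{theo}\label{theo1}
Let $\eta$ be a bounded totally positive field with finite susceptibility. On an extension of the probability space, there exist independent standard Brownian motions $B=(B_s)_{s\in T}$ with the following properties:
\begin{itemize}
\item[i)] for all $t\in T$, there is a nondecreasing Borel map $F_t:C([0,\infty))^T\to\bbR$ such that $\eta(t)=F_t(B)$ almost surely;
\item[ii)] every permutation of $T$ that preserves the law of $\eta$ preserves the law of $(\eta,B)$;
\item[iii)] for all $t\in T$ and all finite $S\subset T$,
\begin{equation}\label{eq:local}
\inf_f\ \bbE\big|\eta(t)-f((B_s)_{s\in S})\big|\leq 3\Big(\sum_{s\notin S}c(s,t)\Big)^{1/2},
\end{equation}
where the infimum is over bounded nondecreasing Borel functions.
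\end{itemize}
\end{theo}

Suppose now that $T=\Gamma$ is a countable group. The field is \emph{stationary} if the law of $(\eta(gt))_{t\in\Gamma}$ does not depend on $g\in\Gamma$. It is a \emph{factor of i.i.d.} if it has the law of $(F((\omega_{ts})_{s\in\Gamma}))_{t\in\Gamma}$ for some i.i.d. field $\omega$, with values in a standard Borel space, and some measurable $F$. On $\bbZ^d$, this is equivalent to being isomorphic to a Bernoulli shift \cite{OW87}.

\begin{cor}\label{cor1}
On any countable group $\Gamma$, a stationary totally positive field with finite susceptibility is a factor of i.i.d. More precisely, it can be written as
\[
\eta(t)=F\big((B_{ts})_{s\in\Gamma}\big),\quad t\in\Gamma,
\]
with $F$ nondecreasing and $(B_s)_{s\in\Gamma}$ independent Brownian motions.
\end{cor}

\begin{ex}{\rm Consider a spin system on a Cayley graph, with spins in a subset of $\bbZ$, arbitrary single-site weights, and pair energies of the form $-Jx_sx_t$ with $J\geq 0$ or $V(x_s-x_t)$ with $V$ convex. The finite volume measures with deterministic boundary conditions satisfy \eqref{eq:FKG}. So do their weak limits, and hence all extremal Gibbs states. By Corollary~\ref{cor1}, every stationary extremal state with finite susceptibility is a factor of i.i.d. The state may lie strictly between two others, like the middle phase of the Blume--Capel model. The model may also have no largest state, as happens for height functions.}
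\end{ex}

\begin{ex}{\rm Let $\eta$ be a stationary reversible Markov chain indexed by the $d$-regular tree, with values in $\{1,\ldots,q\}$. If all the $2\times 2$ minors of its transition matrix are nonnegative, then $\eta$ is totally positive. Let $\lambda$ be the largest modulus of a nontrivial eigenvalue. Then $c(s,t)\leq \Var[\eta(t)]\,\lambda^{\mathrm{dist}(s,t)}$. When $\lambda(d-1)<1$, Theorem~\ref{theo1} represents $\eta$ as a function of independent noise that commutes with the automorphisms of the tree.}
\end{ex}

The next proposition shows that both assumptions of Corollary~\ref{cor1} are of the right strength.

\begin{prop}\label{prop:sharp}
\begin{itemize}
\item[i)] For every $p>1$, there is a stationary totally positive $\{0,1\}$-valued field on a finitely generated free group which satisfies $\sum_s c(s,t)^p<\infty$ and is not a factor of i.i.d.
\item[ii)] There is a bounded stationary monotone field on $\mathrm{PSL}_4(\bbZ)$ which has finite susceptibility and is not a factor of i.i.d.
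\end{itemize}
\end{prop}

We turn to strong mixing. For disjoint $S_1,S_2\subset T$, the absolute regularity coefficient is
\[
\beta(S_1,S_2)=\sup_C\big|\cP_{S_1\cup S_2}(C)-\cP_{S_1}\otimes\cP_{S_2}(C)\big|,
\]
where $C$ runs over the Borel subsets of $\bbR^{S_1}\times\bbR^{S_2}$. The coefficient $\alpha(S_1,S_2)$ is obtained by restricting to product sets $C$. It is $\beta$, and not $\alpha$, that governs the coupling of $\eta_{S_2}$ with a copy independent of $\eta_{S_1}$.

\begin{theo}\label{theo2}
Let $\eta$ be a monotone field and let $S_1,S_2\subset T$ be disjoint.
\begin{itemize}
\item If $\eta$ is integer-valued, then
\begin{equation}\label{eq:beta}
\beta(S_1,S_2)\leq 2\sum_{s_1\in S_1}\sum_{s_2\in S_2}c(s_1,s_2).
\end{equation}
\item If $\eta$ is real-valued and $\zeta$ is an independent field of i.i.d. centered normal variables with variance $\sigma^2>0$, then the coefficient of $\eta+\zeta$ satisfies
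\[
\beta^{\eta+\zeta}(S_1,S_2)\leq \frac{1}{\pi\sigma^2}\sum_{s_1\in S_1}\sum_{s_2\in S_2}c(s_1,s_2).
\]
\end{itemize}
\end{theo}

Equality holds in \eqref{eq:beta} when $\eta$ is $\{0,1\}$-valued and $S_1,S_2$ are singletons. Some discreteness or noise is necessary: the autoregressive sequence of Andrews \cite{A84} is monotone, has exponentially decaying covariances and is not $\alpha$-mixing. Thus the fact that \eqref{eq:DEM} holds for exact real values is a special feature of maxima, and is not contained in Theorem~\ref{theo2}.

\begin{ex}{\rm If $\eta$ is simple max-stable, the field of exceedances $1_{\{\eta(t)>y\}}$ is monotone, with covariance $e^{-\theta(s,t)/y}-e^{-2/y}$. For this field, the constant $4$ in \eqref{eq:DEM} can therefore be replaced by $2y^{-1}e^{-1/y}$.

Next, let $N$ be a log-Gaussian Cox process on $\bbR^d$ with mean intensity $\lambda$. Suppose that the Gaussian field, with covariance function $r$, is a moving average of white noise with a nonnegative kernel. The counts of $N$ in disjoint bounded sets form a monotone vector. Refining partitions in \eqref{eq:beta}, we get for disjoint Borel sets
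\[
\beta(S_1,S_2)\leq 2\lambda^2\int_{S_1}\int_{S_2}\big(e^{r(x-y)}-1\big)\,dx\,dy.
\]
No mixing assumption on the Gaussian field is required.}
\end{ex}

\begin{cor}\label{cor2}
Let $\eta$ be a stationary, bounded, integer-valued monotone field on $\bbZ^d$. If $\eta$ has finite susceptibility, it is a factor of i.i.d. If $d=1$ and $\sum_{n\geq 1}n\,c(0,n)<\infty$, it is absolutely regular, that is,
\[
\beta(n):=\beta\big((-\infty,0],[n,\infty)\big)\to 0\quad\mbox{as } n\to\infty.
\]
\end{cor}

Since the bound for $\alpha$ holds for all integer-valued associated fields, one might expect the same of \eqref{eq:beta}. Our last result shows that this fails at every polynomial rate.

\begin{theo}\label{theo3}
For every $b\geq 1$, there is a stationary associated $\{0,1\}$-valued sequence such that
\[
c(0,n)\leq n^{-b}\quad\mbox{and}\quad \beta(n)=1\quad\mbox{for all } n\geq 1.
\]
\end{theo}

Kahn \cite{K22} and Gladkov \cite{G24} showed, by means of correlation inequalities, that association is weaker than the existence of a monotone representation. Theorems~\ref{theo2} and~\ref{theo3} show that the two notions also have different mixing theories. We do not know whether the first assertion of Corollary~\ref{cor2} extends to associated fields on $\bbZ^d$.

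\section{Proofs}
\subsection{The innovation map in finite volume}\label{sec:finite}
Let $\eta$ be bounded and totally positive. Let $(W_s)_{s\in T}$ be independent standard Brownian motions, independent of $\eta$, and put
\[
Y_s(r)=r\,\eta(s)+W_s(r),\quad s\in T,\ r\geq 0.
\]
Fix a finite set $\Lambda\subset T$ and write $\mu=\cP_\Lambda$. For $r\geq 0$ and $y\in\bbR^\Lambda$, let $\mu_{r,y}$ be the probability measure proportional to $\exp(y\cdot x-r|x|^2/2)\,\mu(dx)$, and let $M(r,y)\in\bbR^\Lambda$ be its mean. By Bayes' formula, $\mu_{r,Y_\Lambda(r)}$ is the conditional law of $\eta_\Lambda$ given the path of $Y_\Lambda$ up to time $r$. The innovation process
\begin{equation}\label{eq:innov}
B^\Lambda(r)=Y_\Lambda(r)-\int_0^r M(u,Y_\Lambda(u))\,du
\end{equation}
is a continuous martingale in the filtration of $Y_\Lambda$, with the same brackets as $W_\Lambda$. By L\'evy's theorem, it is a standard Brownian motion in $\bbR^\Lambda$. These two facts hold for any compactly supported $\mu$.

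The first and second derivatives of $M$ in $y$ are cumulants of $\mu_{r,y}$, so they are bounded. Total positivity enters only through the inequality
\begin{equation}\label{eq:coop}
\frac{\partial M_t}{\partial y_s}(r,y)=\Cov_{\mu_{r,y}}[x_s,x_t]\geq 0,\quad s,t\in\Lambda,
\end{equation}
see Appendix~\ref{sec:pos}.

Fix $R>0$ and $t\in\Lambda$. For a path $b\in C([0,R],\bbR^\Lambda)$, not necessarily starting at $0$, let $y^b$ be the unique solution of
\[
y(r)=b(r)+\int_0^r M(u,y(u))\,du,\quad 0\leq r\leq R,
\]
and define
\[
G(b)=M_t(R,y^b(R)).
\]
By \eqref{eq:innov}, the solution driven by $B^\Lambda$ is $Y_\Lambda$, so that $G(B^\Lambda)=\bbE[\eta(t)\mid Y_\Lambda(R)]$. Its mean square error is at most that of the estimator $Y_t(R)/R$, whence
\begin{equation}\label{eq:mmse}
\bbE|\eta(t)-G(B^\Lambda)|\leq R^{-1/2}.
\end{equation}

\begin{lem}\label{lem:sens}
The map $G$ is nondecreasing and continuously differentiable. There are bounded continuous functions $J_s\geq 0$, $s\in\Lambda$, such that
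\[
|DG(b)h|\leq\sum_{s\in\Lambda}J_s(b)\,\|h_s\|_\infty\quad\mbox{for all } b,h,
\qquad\mbox{and}\qquad \bbE[J_s(B^\Lambda)]=c(s,t).
\]
\end{lem}

\begin{preuve}{of Lemma \ref{lem:sens}}
Since $M$ has bounded first and second derivatives in $y$, the map $b\mapsto y^b$ is continuously differentiable with bounded derivative. Its derivative in the direction $h$ is the solution $z$ of
\[
z(r)=h(r)+\int_0^r \nabla_yM(u,y^b(u))\,z(u)\,du.
\]
By \eqref{eq:coop} and Picard iteration, $h\geq 0$ implies $z\geq 0$. Using \eqref{eq:coop} once more, we see that $DG(b)$ is a positive linear form. In particular $G$ is nondecreasing.

Let $e_s$ denote the $s$-th unit vector of $\bbR^\Lambda$, regarded as a constant path, and put $J_s(b)=DG(b)e_s$. The bound on $|DG(b)h|$ follows from positivity and from $\pm h\leq\sum_s\|h_s\|_\infty e_s$.

To compute the mean of $J_s$, apply the construction above to the law $\mu^\varepsilon$ proportional to $e^{\varepsilon x_s}\mu(dx)$. Its mean function is $M(r,y+\varepsilon e_s)$, so the map that corresponds to $G$ is $b\mapsto G(b+\varepsilon e_s)$. Evaluated at the innovation process of $\mu^\varepsilon$, which is again a standard Brownian motion, this map is a conditional expectation of $x_t$. Therefore
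\[
\bbE[G(B^\Lambda+\varepsilon e_s)]=\int x_t\,\mu^\varepsilon(dx).
\]
Differentiating at $\varepsilon=0$ gives $\bbE[J_s(B^\Lambda)]=c(s,t)$.
\end{preuve}

We deduce that $G$ is close to a function of finitely many variables, uniformly in $\Lambda$. Let $S\subset\Lambda$ and $n\geq 1$. For a path $b$, define $\Pi b$ as follows: $(\Pi b)_s$ is the piecewise linear interpolation of $b_s$ at the times $jR/n$, $0\leq j\leq n$, if $s\in S$, and $(\Pi b)_s=0$ otherwise. When $b(0)=0$, we identify $\Pi b$ with the vector $(b_s(jR/n))_{s\in S,\,1\leq j\leq n}$. This identification preserves the order. Let $\varepsilon_n(R)$ be the expected uniform distance on $[0,R]$ between a real Brownian motion and its interpolation, so that $\varepsilon_n(R)\to 0$ as $n\to\infty$.

\begin{lem}\label{lem:junta}
There is a nondecreasing Borel function $g^\Lambda$ on $\bbR^{n|S|}$, bounded by $\|\eta(t)\|_\infty$, such that
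\begin{equation}\label{eq:junta}
\bbE|\eta(t)-g^\Lambda(\Pi B^\Lambda)|\leq R^{-1/2}+2R^{1/2}\sum_{s\in T\setminus S}c(s,t)+2\varepsilon_n(R)\sum_{s\in S}c(s,t).
\end{equation}
\end{lem}

\begin{preuve}{of Lemma \ref{lem:junta}}
The centered Gaussian processes $\Pi B^\Lambda$ and $Q=B^\Lambda-\Pi B^\Lambda$ are independent. Put $g^\Lambda(z)=\bbE[G(z+Q)]$. This function is nondecreasing and has the stated bound.

Let $Q'$ be an independent copy of $Q$ and, for $0\leq\varphi\leq\pi/2$, set
\[
B_\varphi=\Pi B^\Lambda+Q\cos\varphi+Q'\sin\varphi,\qquad \dot B_\varphi=-Q\sin\varphi+Q'\cos\varphi.
\]
For each $\varphi$, the processes $B_\varphi$ and $\dot B_\varphi$ are independent, and are distributed as $B^\Lambda$ and $Q$ respectively. Jensen's inequality and Lemma~\ref{lem:sens} give
\begin{align*}
\bbE|G(B^\Lambda)-g^\Lambda(\Pi B^\Lambda)|
&\leq \bbE|G(B_0)-G(B_{\pi/2})|
\leq\int_0^{\pi/2}\bbE|DG(B_\varphi)\dot B_\varphi|\,d\varphi\\
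&\leq\frac{\pi}{2}\sum_{s\in\Lambda}c(s,t)\,\bbE\|Q_s\|_\infty.
\end{align*}
For $s\in S$ we have $\bbE\|Q_s\|_\infty=\varepsilon_n(R)$. For $s\notin S$, the process $Q_s$ is a Brownian motion and $\bbE\|Q_s\|_\infty=(\pi R/2)^{1/2}$. We conclude with \eqref{eq:mmse} and $(\pi/2)^{3/2}\leq 2$.
\end{preuve}

\subsection{Proof of Theorem \ref{theo1} and Corollary \ref{cor1}}

\begin{preuve}{of Theorem \ref{theo1}}
We first construct $B$. Let $\Lambda$ run through a sequence of finite sets increasing to $T$. By martingale convergence, for all $s$ and $r$,
\[
\bbE[\eta(s)\mid Y_\Lambda(r)]\longrightarrow m_s(r):=\bbE[\eta(s)\mid Y_T(r)]
\]
almost surely and in $L^1$. The upper limit provides a jointly measurable version of $m_s$. Define
\[
B_s(r)=Y_s(r)-\int_0^r m_s(u)\,du.
\]
By dominated convergence, $\bbE\sup_{r\leq R}|B^\Lambda_s(r)-B_s(r)|\to 0$ for all $R$. Hence the $B_s$ are independent standard Brownian motions.

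By Fubini's theorem, $B$ does not depend on the chosen sequence of sets, up to a null event. The map $(\eta,W)\mapsto B$ therefore commutes almost surely with every permutation that preserves the law of $\eta$. This proves ii).

Now fix $t$, $S$, $R$ and $n$. The functions $g^\Lambda$ of Lemma~\ref{lem:junta} are nondecreasing, uniformly bounded and defined on the same space $\bbR^{n|S|}$. By Helly's theorem (Appendix~\ref{sec:helly}), a subsequence converges almost everywhere to a nondecreasing Borel function $g$ with the same bound. All the vectors $\Pi B^\Lambda$ have the same nondegenerate Gaussian law $\gamma$, so that, along this subsequence,
\[
\bbE|g^\Lambda(\Pi B^\Lambda)-g(\Pi B^\Lambda)|=\|g^\Lambda-g\|_{L^1(\gamma)}\to 0.
\]
Moreover $\Pi B^\Lambda\to\Pi B$ in probability, and $\Pi B$ also has law $\gamma$. Approximating $g$ in $L^1(\gamma)$ by bounded continuous functions, we get $\bbE|g(\Pi B^\Lambda)-g(\Pi B)|\to 0$. Thus $\bbE|\eta(t)-g(\Pi B)|$ is bounded by the right-hand side of \eqref{eq:junta}.

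Put $\tau=\sum_{s\notin S}c(s,t)$ and let $n\to\infty$. The infimum in \eqref{eq:local} is at most
\[
\inf_{R>0}\big(R^{-1/2}+2R^{1/2}\tau\big)=2\sqrt{2\tau},
\]
which proves iii).

Finally, by \eqref{eq:susc}, $\tau\to0$ as $S$ increases to $T$. So there are uniformly bounded nondecreasing Borel functions $f_k$ with $\bbE|\eta(t)-f_k(B)|\leq 2^{-k}$. The map $F_t=\limsup_k f_k$ satisfies i).
\end{preuve}

\begin{rem}{\rm For integer-valued fields, the bound \eqref{eq:local} can be made almost linear in $\tau$. Indeed, the mean absolute error of a conditional expectation is at most twice that of any other estimator. Taking the nearest integer to $Y_t(R)/R$, we can replace $R^{-1/2}$ by $Ce^{-R/8}$ in \eqref{eq:mmse} for $R\geq 1$. The choice $R=8\log(e+1/\tau)$ then gives the bound $C'\tau\sqrt{\log(e+1/\tau)}$, with $C'$ an absolute constant.}
\end{rem}

\begin{preuve}{of Corollary \ref{cor1}}
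The field $\arctan\eta$ is bounded, stationary and totally positive. By \eqref{eq:newman}, its covariances are at most those of $\eta$. Theorem~\ref{theo1} gives $\eta(e)=F(B)$ almost surely, where $e$ is the identity of $\Gamma$ and $F=\tan F_e$ is nondecreasing with values in $[-\infty,\infty]$. By ii), the pair $(\eta(t),(B_{ts})_{s\in\Gamma})$ has the same law as $(\eta(e),B)$. Hence $\eta(t)=F((B_{ts})_{s\in\Gamma})$ almost surely, for all $t$.
\end{preuve}

\subsection{Proof of Proposition \ref{prop:sharp}}

\begin{preuve}{of i)}
Consider the Cayley tree of the free group of rank $r\geq 3$ and put $\lambda=2/r$. Let $\eta$ be the stationary Markov chain on this tree with Bernoulli marginals of parameter $a$, in which the value is copied along each edge with probability $\lambda$ and is drawn afresh otherwise. It is totally positive and $c(s,t)=a(1-a)\lambda^{\mathrm{dist}(s,t)}$. Since $p>1$, we can choose $r$ such that $(2r-1)\lambda^p<1$. Then $\sum_s c(s,t)^p<\infty$.

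Let $\mathsf{H}$ denote Shannon entropy. For neighbors $s,t$, as $a\to 0$,
\[
\mathsf{H}(\eta(t))\sim a\log(1/a),\qquad \mathsf{H}(\eta(s),\eta(t))\sim(2-\lambda)\,a\log(1/a).
\]
Since $r(2-\lambda)=2r-2<2r-1$, inequality \eqref{eq:bowen} fails for small $a$. So $\eta$ is not a factor of i.i.d.
\end{preuve}

\begin{preuve}{of ii)}
Let $\widetilde\Gamma=\mathrm{SL}_4(\bbZ)$ and $\Gamma=\widetilde\Gamma/\{\pm I\}$. The group $\Gamma$ has Kazhdan's property (T). The central extension $\widetilde\Gamma\to\Gamma$ does not split, because $\widetilde\Gamma$ is perfect.

Let $(\xi_x)_{x\in\widetilde\Gamma}$ be independent fair $\{0,1\}$-valued variables and let $s_1,s_2,\ldots$ be an enumeration of $\widetilde\Gamma$. Put $\psi(x,y)=\max(\xi_x\xi_y,\xi_{-x}\xi_{-y})$ and
\[
\eta(t)=\sum_{j\geq 1}3^{-j}\,\psi(x,xs_j),\quad t=\{x,-x\}\in\Gamma.
\]
This field is well defined, bounded, stationary and monotone. The $j$-th term at $t$ involves only the variables above two points of $\Gamma$. For each $k$, it is therefore independent of the $k$-th term at $t'$ for all but at most four values of $t'$. So the susceptibility is finite.

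The field $\eta$ determines $\psi$. The values $\psi(x,x)$ and $\psi(x,-x)$ tell whether $\xi_x\neq\xi_{-x}$. Let $x$ be the first element of the enumeration for which this happens, and put $\sigma(\eta)=\psi(x,\cdot)$. Then $\sigma(\eta)$ is equal either to $\xi$ or to its translate by $-I$, and these two configurations are distinct. Consequently, each $g\in\Gamma$ has almost surely a unique lift $\ell(g,\eta)\in\widetilde\Gamma$ such that
\[
\sigma(g\cdot\eta)=\ell(g,\eta)\cdot\sigma(\eta).
\]
By uniqueness, $\ell$ is a cocycle.

Suppose that $\eta$ is a factor of an i.i.d. field $\omega$. By Theorem~\ref{theo:popa}, there are a homomorphism $\varrho:\Gamma\to\widetilde\Gamma$ and a measurable $\widetilde\Gamma$-valued map $\phi$ with $\ell(g,\eta)=\phi(g\cdot\omega)\varrho(g)\phi(\omega)^{-1}$. Denoting images in $\Gamma$ by a bar, we obtain
\[
\bar\phi(g\cdot\omega)=g\,\bar\phi(\omega)\,\bar\varrho(g)^{-1}.
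\]
If $\omega'$ is an independent copy of $\omega$, the event $\{\bar\phi(\omega)=\bar\phi(\omega')\}$ is thus shift invariant. It has positive probability because $\Gamma$ is countable, hence probability one by ergodicity. So $\bar\phi$ is constant. If $z\in\widetilde\Gamma$ lifts this constant, the homomorphism $g\mapsto z\varrho(g)z^{-1}$ splits the extension, a contradiction.
\end{preuve}

\subsection{Proof of Theorem \ref{theo2} and Corollary \ref{cor2}}
The next lemma extends Newman's inequality \eqref{eq:newman} from products to general functions of two blocks. Its proof resamples one variable at a time, a device familiar from supermodular comparisons \cite{B97} and from the covariance formula of Chatterjee \cite{C08}.

\begin{lem}\label{lem:mixed}
Let $E$ be $\bbZ$ or $\bbR$, let $\eta$ be an $E$-valued monotone field and let $\eta^*$ be an independent copy. Let $S_1,S_2$ be finite and disjoint, and let $H:E^{S_1}\times E^{S_2}\to\bbR$ be bounded and continuous. Suppose that, for all $y,y',z,z'$,
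\begin{equation}\label{eq:mixed}
|H(y,z)-H(y,z')-H(y',z)+H(y',z')|\leq K\,|y-y'|_1\,|z-z'|_1.
\end{equation}
Then
\[
\big|\bbE H(\eta_{S_1},\eta_{S_2})-\bbE H(\eta_{S_1},\eta^*_{S_2})\big|\leq K\sum_{s_1\in S_1}\sum_{s_2\in S_2}c(s_1,s_2).
\]
\end{lem}

\begin{preuve}{of Lemma \ref{lem:mixed}}
Suppose first that $\eta_{S_1}=f(\xi)$ and $\eta_{S_2}=g(\xi)$, where $\xi=(\xi_1,\ldots,\xi_n)$ has independent components and $f,g$ are bounded, nondecreasing and have $E$-valued coordinates. Let $\xi'$ be an independent copy of $\xi$. Put $y=f(\xi)$ and
\[
y_k=f(\xi_1,\ldots,\xi_{k-1},\xi_k',\xi_{k+1},\ldots,\xi_n),\qquad z_k=g(\xi_1',\ldots,\xi_k',\xi_{k+1},\ldots,\xi_n).
\]
Exchanging $\xi_k$ and $\xi_k'$ exchanges $y$ with $y_k$, and $z_{k-1}$ with $z_k$. Hence
\begin{align}
&\bbE H(y,z_0)-\bbE H(y,z_n)\nonumber\\
&\quad=\frac12\sum_{k=1}^n\bbE\big[H(y,z_{k-1})-H(y,z_k)-H(y_k,z_{k-1})+H(y_k,z_k)\big].\label{eq:tel}
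\end{align}
By \eqref{eq:mixed}, this is at most $\frac K2\sum_k\bbE[|y-y_k|_1|z_{k-1}-z_k|_1]$ in absolute value.

All the coordinates of $y-y_k$ and of $z_{k-1}-z_k$ are zero or have the sign of $\xi_k-\xi_k'$. So $|y-y_k|_1|z_{k-1}-z_k|_1$ equals the bracket in \eqref{eq:tel} for the function $H_0(u,v)=(\sum_s u_s)(\sum_s v_s)$. Identity \eqref{eq:tel} applied to $H_0$ shows that
\[
\frac12\sum_{k=1}^n\bbE\big[|y-y_k|_1|z_{k-1}-z_k|_1\big]=\sum_{s_1\in S_1}\sum_{s_2\in S_2}c(s_1,s_2),
\]
which proves the lemma in this case.

In general, let $q_L$ be a nearest point map from $\bbR$ to $E\cap[-L,L]$. It is bounded, nondecreasing and continuous at every point of $E$. We apply the first case to the images under $q_L$ of the vectors that approximate $\eta_{S_1\cup S_2}$. Passing to the limit gives the inequality for $q_L(\eta)$. We then let $L\to\infty$.
\end{preuve}

\begin{preuve}{of Theorem \ref{theo2}}
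Approximating Borel sets by cylinder sets, we may assume that $S_1$ and $S_2$ are finite. In the integer-valued case, take $H=1_C$. The left-hand side of \eqref{eq:mixed} is at most $2$, and it vanishes unless $y\neq y'$ and $z\neq z'$. So \eqref{eq:mixed} holds with $K=2$.

In the second case, take $H(y,z)=\bbP[(y+\zeta_{S_1},z+\zeta_{S_2})\in C]$. Differentiating the Gaussian density, we find
\[
\Big|\frac{\partial^2H}{\partial y_{s_1}\partial z_{s_2}}\Big|
=\sigma^{-4}\big|\bbE[\zeta(s_1)\zeta(s_2)1_C(y+\zeta_{S_1},z+\zeta_{S_2})]\big|
\leq\frac{\bbE|\zeta(s_1)\zeta(s_2)|}{2\sigma^4}=\frac1{\pi\sigma^2}.
\]
So \eqref{eq:mixed} holds with $K=1/(\pi\sigma^2)$.
\end{preuve}

\begin{preuve}{of Corollary \ref{cor2}}
Let $\Lambda$ be a cube and let $S$ be a finite subset of its complement. Let $\mathcal{W}$ denote the transportation distance associated with the Hamming metric on $\bbZ^\Lambda$. By Kantorovich duality, for each value $y$ of $\eta_S$ there is a function $h_y:\bbZ^\Lambda\to[0,|\Lambda|]$, $1$-Lipschitz for this metric, such that
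\[
\mathcal{W}\big(\bbP[\eta_\Lambda\in\cdot\mid\eta_S=y],\cP_\Lambda\big)=\bbE[h_y(\eta_\Lambda)\mid\eta_S=y]-\bbE[h_y(\eta_\Lambda)].
\]
Put $h_y=0$ for the other $y\in\bbZ^S$. The function $H(y,z)=h_y(z)$ satisfies \eqref{eq:mixed} with $K=2$. Hence
\[
\bbE\,\mathcal{W}\big(\bbP[\eta_\Lambda\in\cdot\mid\eta_S],\cP_\Lambda\big)\leq 2\sum_{s\notin\Lambda}\sum_{t\in\Lambda}c(s,t).
\]
By finite susceptibility, the right-hand side is $o(|\Lambda|)$, and Theorem~\ref{theo:folner} applies. The second assertion follows from \eqref{eq:beta}, which gives $\beta(n)\leq 2\sum_{h\geq n}h\,c(0,h)$.
\end{preuve}

\subsection{Proof of Theorem \ref{theo3}}
We first construct two random words whose dependence is much larger than their cross covariances. The sequence will be a pointwise maximum of independent copies of such pairs.

Let $m\geq 1$, $N=2m+4$ and $K=2^{m+1}$. For $w=(w_0,\ldots,w_m)\in\{0,1\}^{m+1}$, let $\bar w$ be the complementary word. Let $\cA\subset\{0,1\}^N$ be the set of the $K$ words $(1,w,\bar w,1)$. Distinct elements of $\cA$ are not comparable. Put $L=\cA\cup\{\zero,\un\}$, where $\zero$ and $\un$ are the constant words.

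For $u,u'\in\cA$ built from $w,w'$, define
\[
h(u,u')=(-1)^{w_0+w_0'+w_1w_1'+\cdots+w_mw_m'},
\]
and let $h=0$ elsewhere on $L^2$. The rows and columns of $h$ sum to zero. On $\cA^2$, the matrix $h$ is the tensor product of a $2\times2$ matrix of norm $2$ and of a Hadamard matrix of order $2^m$. Its operator norm is thus $2^{1+m/2}$, and
\begin{equation}\label{eq:lindsey}
\Big|\sum_{u\in C}\sum_{v\in C'}h(u,v)\Big|\leq K^2\,2^{-m/2}\quad\mbox{for all } C,C'\subset L.
\end{equation}

Let $0<a\leq 1/16$ and $\kappa=a^22^{-m/2}$. Let $\nu$ be the probability on $L$ with mass $a$ at $\un$, mass $a/K$ at each point of $\cA$ and mass $1-2a$ at $\zero$. With $\epsilon=1_{\{\un\}}-1_{\{\zero\}}$, define
\begin{equation}\label{eq:pair}
p(u,v)=\nu(u)\nu(v)\big(1+h(u,v)\big)+\kappa\,\epsilon(u)\epsilon(v),\quad (u,v)\in L^2.
\end{equation}
This is a probability with both marginals equal to $\nu$. It satisfies $p\leq 2\,\nu\otimes\nu$, and $p(u,\un)=p(\un,u)\geq a\nu(u)$ for $u\neq\zero$.

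\begin{lem}\label{lem:pair}
A pair $(U,V)$ with law $p$ is an associated vector of $\{0,1\}^{2N}$, and $\Cov[U_i,V_j]\leq 2\kappa$ for all $i,j$.
\end{lem}

\begin{preuve}{of Lemma \ref{lem:pair}}
If $C,C'\subset L$ both contain $\un$ and not $\zero$, then \eqref{eq:lindsey} gives
\begin{equation}\label{eq:rect}
0\leq p(C\times C')-\nu(C)\nu(C')\leq 2\kappa.
\end{equation}
This proves the covariance bound.

For association, it is enough to show that $p(A\cap B)\geq p(A)p(B)$ for nonempty increasing sets $A,B\subset L^2$ that do not contain $(\zero,\zero)$. Such sets have probability at most $4a\leq 1/4$. Put
\[
A_1=\{u;\ (u,\zero)\in A\},\qquad A_2=\{v;\ (\zero,v)\in A\},
\]
and define $B_1,B_2$ likewise. Each of these four sets is empty or contains $\un$. We will use the following observation: if $D\subset(L\setminus\{\zero\})^2$ has first projection $C$, then $p(D)\leq 4a\nu(C)$, and therefore
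\begin{equation}\label{eq:proj}
p(C\times\{\un\})\geq p(D)/4.
\end{equation}
Up to exchanging $A$ with $B$, or the two coordinates, there are three cases.
\begin{itemize}
\item $A_1$ and $B_1$ are nonempty. Then $p(A\cap B)\geq\nu(\un)=a\geq(4a)^2$.
\item $A_1=A_2=\emptyset$. If $B_2\neq\emptyset$, then \eqref{eq:proj} with $D=A$ gives $p(A\cap B)\geq p(A)/4\geq p(A)p(B)$. The case $B_1\neq\emptyset$ is symmetric. If $B_1=B_2=\emptyset$, then $p(A)p(B)\leq(8a^2)^2\leq a^2\leq p(\un,\un)$.
\item $A_1$ and $B_2$ are nonempty, and $A_2=B_1=\emptyset$. Put $A^\circ=A_1\times L$, $B^\circ=L\times B_2$, $A'=A\setminus A^\circ$ and $B'=B\setminus B^\circ$. By \eqref{eq:rect}, $p(A^\circ\cap B^\circ)\geq p(A^\circ)p(B^\circ)$. The set $A'$ lies in $(L\setminus\{\zero\})^2$, and its first projection $C$ satisfies $C\times\{\un\}\subset A'\cap B^\circ$. By \eqref{eq:proj}, $p(A'\cap B^\circ)\geq p(A')p(B)$. In the same way, $p(A^\circ\cap B')\geq p(A^\circ)p(B')$. These three intersections are disjoint subsets of $A\cap B$, and the three lower bounds add up to $p(A)p(B)$.
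\end{itemize}
\end{preuve}

\begin{preuve}{of Theorem \ref{theo3}}
\emph{Construction.} Put $\varepsilon=1/(4b)$. For integers $8b\leq m_1<m_2<\cdots$, let
\[
N_k=2m_k+4,\qquad a_k=N_k^{-b-2},\qquad \kappa_k=a_k^22^{-m_k/2},\qquad D_k=\lceil 2^{\varepsilon m_k}\rceil,
\]
and put $D_0=0$ and $\rho=4\sum_kN_ka_k$. We take $m_1$ so large, and the sequence so rapidly increasing, that
\begin{equation}\label{eq:par1}
6\sum_k N_k^{-1}\leq 1,\qquad (1-\rho)^{18}\geq 2^{-\varepsilon/4},
\end{equation}
and that, for all $k\geq 1$,
\begin{equation}\label{eq:par2}
D_k\geq 5N_k+2D_{k-1},\qquad 24N_k\sum_{j>k}N_ja_j\leq\kappa_k.
\end{equation}

Let $(U^{k,t},V^{k,t})$, $k\geq 1$, $t\in\bbZ$, be independent pairs, with law \eqref{eq:pair} for the parameters $m_k,a_k$. We call $k$ the level of the pair. We place the word $U^{k,t}$ on the interval $t+[1,N_k]$ and the word $V^{k,t}$ on $t+D_k+[1,N_k]$. Let $\eta$ be the pointwise maximum of all these words, extended by zeros. The sequence $\eta$ is stationary, it is associated by Lemma~\ref{lem:pair}, and $\bbP[\eta(0)=1]\leq\rho$.

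\smallskip
\emph{Covariances.} The probabilities $\bbP[\eta(0)=\eta(n)=0]$ and $\bbP[\eta(0)=0]\,\bbP[\eta(n)=0]$ are both products over the pairs. Comparing them factor by factor, we see that $c(0,n)$ is at most the sum of the covariances produced by the individual pairs.

At level $k$, the sites $0$ and $n$ can lie in the same word only if $n<N_k$. The corresponding contribution is at most $4N_ka_k\leq 4N_k^{-1}n^{-b}$. They can lie in the two words of a pair only if $n\leq 2D_k$, in which case $n^b\leq 2^{m_k/4+2b}\leq 2^{m_k/2}$. This contribution is at most $2N_k\kappa_k\leq 2N_k^{-1}n^{-b}$. By \eqref{eq:par1}, $c(0,n)\leq n^{-b}$.

It suffices to prove the theorem for large $b$, so we assume $b\geq2$. Then $\chi=\sum_{n\in\bbZ}c(0,n)$ is finite.

\smallskip
\emph{Dependence between two windows.} Fix a large $k$ and drop it from $m_k,N_k,a_k,\kappa_k,D_k$. Let $I=[1-N,2N]$ and $J=I+D$. We claim that
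\begin{equation}\label{eq:delta}
\delta:=\beta(I,J)\geq\tfrac14\,a^2\,2^{-\varepsilon m/4}.
\end{equation}

Let $\eta^1$ be obtained by removing the levels above $k$ and by dropping the term $\kappa\,\epsilon(u)\epsilon(v)$ from \eqref{eq:pair} at level $k$. At most $16N$ pairs of level $k$ meet $I\cup J$, and the law of each one changes by $2\kappa$ in total variation. By \eqref{eq:par2}, the higher levels put a one in $I\cup J$ with probability at most $\kappa$. So the laws of $\eta$ and $\eta^1$ on $I\cup J$ are at distance at most $33N\kappa$, and
\begin{equation}\label{eq:delta1}
\delta\geq\beta^{\eta^1}(I,J)-99N\kappa.
\end{equation}

Let $\eta^0$ be obtained by dropping also the term $h$ at level $k$. By \eqref{eq:par2}, no pair of lower level meets both windows, and no pair of level $k$ has both its words meeting the same window. So the law of $(\eta^0_I,\eta^0_J)$ is the product of the laws of $\eta^1_I$ and $\eta^1_J$.

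For $u,v\in\cA$, let $E_{u,v}$ be the set of configurations that read $(\zero,u,\zero)$ on $I$ and $(\zero,v,\zero)$ on $J$. A nonzero word of level $k$ has a one at both ends. If it meets $I$ and $E_{u,v}$ occurs, then one of its ends lies in $I$, hence in $[1,N]$. The other end then lies in $I$ as well, hence also in $[1,N]$. The same holds for $J$. Thus, on $E_{u,v}$, every word of level $k$ that meets $I\cup J$ is zero, except possibly
\[
U^{k,0},\quad V^{k,-D},\quad V^{k,0},\quad U^{k,D}.
\]
The probability $q$ that all these other words are zero is the same for $\eta^0$ and $\eta^1$.

Let $Z$ be the maximum, on $I$, of $V^{k,-D}$ and of the lower levels. Let $Z'$ be the maximum, on $J$, of $U^{k,D}$ and of the lower levels. These two vectors are independent, and we obtain
\begin{align*}
&\bbP[\eta^1\in E_{u,v}]-\bbP[\eta^0\in E_{u,v}]\\
&\qquad=q\,\frac{a^2}{K^2}\sum_{u',v'\in\cA}h(u',v')\,\bbP[Z\vee u'=u]\,\bbP[Z'\vee v'=v]\\
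&\qquad=q\,\frac{a^2}{K^2}\,h(u,v)\,\bbP[Z\leq u]\,\bbP[Z'\leq v],
\end{align*}
because distinct elements of $\cA$ are not comparable. The sequence $\eta^0$ is associated and $6N\leq 18m$, so \eqref{eq:par1} gives
\[
q\,\bbP[Z\leq u]\,\bbP[Z'\leq v]\geq\bbP[\eta^0_{I\cup J}=0]\geq(1-\rho)^{6N}\geq 2^{-\varepsilon m/4}.
\]
Summing absolute values over $u,v\in\cA$ yields $\beta^{\eta^1}(I,J)\geq\frac12a^22^{-\varepsilon m/4}$. Together with \eqref{eq:delta1}, this proves \eqref{eq:delta} for large $k$.

\smallskip
\emph{Dependence between past and future.} Fix $n\geq 1$ and let $\eta^*$ be an independent copy of $\eta$. Choose a set $C$ with
\[
\bbP[(\eta_I,\eta_J)\in C]-\bbP[(\eta_I,\eta_J^*)\in C]=\delta.
\]
For large $k$, between $D/2$ and $D$ integers $t$ satisfy both $I+t\subset(-\infty,0]$ and $J+t\subset[n,\infty)$. Summing over these $t$, put
\[
\Sigma=\sum_t1_C(\eta_{I+t},\eta_{J+t}),\qquad \Sigma^*=\sum_t1_C(\eta_{I+t},\eta^*_{J+t}).
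\]
Then $\bbE\Sigma-\bbE\Sigma^*\geq D\delta/2$. Each sum depends on at most $4D$ coordinates and is $3N$-Lipschitz in each of them. Since $(\eta,\eta^*)$ is associated, \eqref{eq:newman} bounds both variances by $36N^2D\chi$. We apply Chebyshev's inequality to the event that the sum exceeds the midpoint of the two means, and get
\[
\beta(n)\geq 1-\frac{72N^2D\chi}{(D\delta/4)^2}.
\]
By \eqref{eq:delta}, $D\delta^2/N^2\geq 2^{\varepsilon m/2}N^{-4b-10}/16$, which tends to infinity with $k$. Hence $\beta(n)=1$.
\end{preuve}

\appendix
\section{Auxiliary results}
\subsection{Positive dependence}\label{sec:pos}
Independent variables are associated. Association is preserved by nondecreasing maps, by concatenation of independent vectors and by limits in distribution \cite{EPW67}. In particular, monotone vectors are associated. If $X$ is associated and square integrable, and if $f$ and $g$ are Lipschitz in the $i$-th coordinate with constants $a_i$ and $b_i$, then Newman's inequality \cite{N80,BS07} reads
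\begin{equation}\label{eq:newman}
|\Cov[f(X),g(X)]|\leq\sum_{i,j}a_ib_j\,\Cov[X_i,X_j].
\end{equation}

A nonnegative max-i.d. vector is the maximum of the points of a Poisson process. Approximating the intensity by finitely supported measures, we obtain it as a limit of vectors $\max_k\xi_kf_k$, with $f_k\geq 0$ deterministic and $\xi_k$ independent Bernoulli variables. It is therefore monotone. The general case follows by increasing transformations of the marginals.

On a product of finite subsets of $\bbR$, condition \eqref{eq:FKG} implies association \cite{FKG71}. It is preserved by taking marginals and by nondecreasing maps of the individual coordinates \cite{KR80}. It follows that the conditional law of $X_k$ given $X_1,\ldots,X_{k-1}$ is stochastically nondecreasing on the support. Successive quantile transforms then represent $X$ as a nondecreasing function of independent uniform variables. By discretization, every totally positive vector is monotone.

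Finally, \eqref{eq:FKG} is unchanged when $p$ is multiplied by a product of positive functions of one coordinate each. So if $\mu$ is totally positive with finite support, then $\mu_{r,y}$ is associated and \eqref{eq:coop} holds. For compactly supported $\mu$, we apply this to the image of $\mu$ under $x\mapsto\lfloor nx\rfloor/n$ and let $n\to\infty$.

\subsection{Helly's theorem}\label{sec:helly}
A uniformly bounded sequence $(g_n)$ of nondecreasing Borel functions on $\bbR^k$ has a subsequence that converges almost everywhere. To see this, extract a subsequence that converges on $\bbQ^k$ to some $g$. Let $g^-(z)$ be the supremum of $g$ over the rational points strictly below $z$ in every coordinate, and define $g^+(z)$ symmetrically. The subsequence converges wherever $g^-=g^+$. Since $g^+(z)\leq g^-(z+(\delta,\ldots,\delta))$ for $\delta>0$, the Borel set $\{g^-<g^+\}$ meets each line of direction $(1,\ldots,1)$ in a countable set. It is therefore a null set. The upper limit of the subsequence is a nondecreasing Borel version of the limit.

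\subsection{Three results on factors of i.i.d.}
The first result is the F\o lner independence criterion of Adams \cite{A92}, see also \cite{dHS97}. As above, $\mathcal{W}$ is the transportation distance for the Hamming metric.

\begin{theo}\label{theo:folner}
Let $\eta$ be a stationary field on $\bbZ^d$ with finitely many values, and let $\Lambda_n=[-n,n]^d$. Suppose that
\[
\sup_S\ \bbE\,\mathcal{W}\big(\bbP[\eta_{\Lambda_n}\in\cdot\mid\eta_S],\cP_{\Lambda_n}\big)=o(|\Lambda_n|),
\]
where $S$ runs over the finite sets disjoint from $\Lambda_n$. Then $\eta$ is isomorphic to a Bernoulli shift.
\end{theo}

The second is Bowen's entropy inequality \cite{B10}, see also \cite{BGH19}.

\begin{theo}
Let $\eta$ be a factor of i.i.d., with finitely many values, on the free group with free generators $s_1,\ldots,s_r$. Then
\begin{equation}\label{eq:bowen}
\sum_{i=1}^r\mathsf{H}(\eta(e),\eta(s_i))\geq(2r-1)\,\mathsf{H}(\eta(e)).
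\end{equation}
\end{theo}

The third is Popa's cocycle superrigidity theorem \cite{P07}.

\begin{theo}\label{theo:popa}
Let $\Gamma$ be a countably infinite group with property (T) and let $\omega$ be an i.i.d. field on $\Gamma$. Let $\ell(g,\omega)$ be a measurable map into a countable group such that $\ell(gh,\omega)=\ell(g,h\cdot\omega)\ell(h,\omega)$ almost surely. Then there are a homomorphism $\varrho$ and a measurable map $\phi$, with values in that group, such that $\ell(g,\omega)=\phi(g\cdot\omega)\varrho(g)\phi(\omega)^{-1}$ almost surely.
\end{theo}

\end{document}
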